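\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem*{conj}{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\tilde}{\widetilde}
\DeclareMathOperator{\var}{var}

\begin{document}

\title[Regular and irregular exhaustions]{Regular and irregular exhaustions
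of countable state Markov shifts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equilibrium measures of finite subgraphs which exhaust a
countable weighted graph. Suppose that the graph is positive recurrent but
not strongly positive recurrent. A conjecture stated by Gurevich asserts
that these measures converge to the equilibrium measure of the whole graph
along one exhaustion, and to zero along another. We prove the first
assertion in general, using only induced subgraphs. We show that the second
assertion holds if and only if the finite connected subgraphs are not
eventually totally ordered by inclusion. This condition does not involve the
weights, and we list the exceptional graphs. We also determine which
fractions of the mass can survive in the limit. The results hold for locally
H\"older continuous potentials, and for special flows whose height functions
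need not be bounded away from zero.
\end{abstract}

\keywords{thermodynamic formalism; countable state Markov shift; equilibrium
measure; finite approximation; escape of mass}
\subjclass[2020]{37D35; 37B10; 60J10}

\maketitle

\section{Introduction and statement of main results}

Let $G=(V,E)$ be a directed graph with $V$ countably infinite and
$E\subset V\times V$. A \emph{path} of length $|w|=n\ge0$ is a sequence
$w=(w_0,\dots,w_n)$ with $(w_{i-1},w_i)\in E$ for $1\le i\le n$. If $w'$
starts where $w$ ends, then $ww'$ denotes the concatenation, which has
length $|w|+|w'|$. A graph is \emph{connected} if from each vertex there is
a path of positive length to each vertex. We always assume that $G$ is
connected. A subgraph is \emph{principal} (or induced) if it contains every
edge of $G$ between two of its vertices.

The \emph{Markov shift} $\Sigma$ is the space of infinite paths
$x=(x_0,x_1,\dots)$ with the left shift $\sigma$. We write $\Sigma_H$ for
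the set of infinite paths in a subgraph $H$, and $[w]\subset\Sigma$ for the
\emph{cylinder} of paths beginning with $w$. For $f:\Sigma\to\R$ we put
\[
S_wf:=\sup_{x\in[w]}\sum_{k=0}^{|w|-1}f(\sigma^kx),\qquad
\var_nf:=\sup\{|f(x)-f(y)|:x_i=y_i\text{ for }i<n\}.
\]
We fix a potential $\varphi:\Sigma\to\R$ and a height function
$\psi:\Sigma\to(0,\infty)$ such that, for some $A>0$ and $\theta\in(0,1)$,
\[
\var_n\varphi\le A\theta^n\quad(n\ge2),\qquad
\var_n\psi\le A\theta^n\quad(n\ge1).
\]

\begin{defn}
Let $H$ be a finite connected subgraph. Its \emph{pressure} $\cP(H)$ is the
unique $s\in\R$ such that $\varphi-s\psi$ has topological pressure zero on
$\Sigma_H$. We let $\mu_H$ denote the equilibrium measure of
$\varphi-\cP(H)\psi$ on $\Sigma_H$, rescaled so that
$\int\psi\,d\mu_H=1$. The pressure of an infinite connected subgraph is the
supremum of the pressures of its finite connected subgraphs.
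\end{defn}

The product of $\mu_H$ with Lebesgue measure is an equilibrium measure of
the special flow over $\Sigma_H$ with height function $\psi$. The number
$\cP(G)$ is the $\psi$--induced pressure of $\varphi$ studied by Jaerisch,
Kesseb\"ohmer and Lamei, in the form given by their exhausting principle
\cite{JKL}. Thus the pressure is approximated along every sequence of finite
connected subgraphs increasing to $G$. This paper concerns the corresponding
question for the measures $\mu_H$.

To describe the expected limit, fix a vertex $a$. A \emph{loop} is a path of
positive length from $a$ to $a$ none of whose interior vertices equals $a$.
Let $\cL$ be the set of loops, and let $\cL_H$ be the set of loops in $H$.
We identify the \emph{loop space} $\tilde\Sigma:=\cL^{\N}$ with the set of
$x\in[a]$ which visit $a$ infinitely often. For $f:\Sigma\to\R$ and
$x=(\gamma_1,\gamma_2,\dots)\in\tilde\Sigma$ put
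$\tilde f(x):=\sum_{k<|\gamma_1|}f(\sigma^kx)$. For non-empty $F\subset\cL$,
the pressure of $\tilde\varphi-s\tilde\psi$ on the full shift $F^{\N}$ is
\[
p_F(s):=\lim_{n\to\infty}\frac1n\log\sum_{\omega\in F^n}
\exp(S_\omega\varphi-sS_\omega\psi)\in(-\infty,\infty].
\]
We abbreviate $p_{\cL_H}$ to $p_H$.

\begin{defn}
The system $(G,\varphi,\psi)$ is \emph{positive recurrent} if
$\cP(G)<\infty$, $p_G(\cP(G))=0$, and
\[
\sum_{\gamma\in\cL}S_\gamma\psi\cdot
\exp\bigl(S_\gamma\varphi-\cP(G)S_\gamma\psi\bigr)<\infty.
\]
Such a system is \emph{stable} if $p_G(s)<\infty$ for some $s<\cP(G)$, and
\emph{unstable} otherwise. Its \emph{equilibrium measure} $\mu$ is given by
\begin{equation}\label{eq:lift}
\int f\,d\mu=\frac{\int\tilde f\,d\PP}{\int\tilde\psi\,d\PP}\qquad(f\ge0),
\end{equation}
where $\PP$ is the invariant Gibbs measure of
$\tilde\varphi-\cP(G)\tilde\psi$ on $\tilde\Sigma$.
\end{defn}

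For $\psi=1$ these are the usual notions: stability is strong positive
recurrence, and $\mu$ is the Ruelle--Perron--Frobenius measure
(cf.\ \cite{Sar99,Sar01}). If $\inf\psi=0$, then $\mu$ may be infinite.

\begin{defn}
An \emph{exhaustion} is an increasing sequence $(H_n)$ of finite connected
subgraphs with union $G$. It is \emph{principal} if all $H_n$ are principal.
It has \emph{limit mass} $c$ if
\[
\lim_{n\to\infty}\mu_{H_n}([w])=c\,\mu([w])\quad\text{for every path }w.
\]
We call it \emph{regular} if it has limit mass $1$, and \emph{irregular} if
it has limit mass $0$.
\end{defn}

For $\psi=1$, an exhaustion is regular if and only if $\mu_{H_n}$ converges
weakly to $\mu$.

\subsection*{Finite approximation of non-negative matrices}

The classical case is that of a \emph{loaded graph}, where $\psi=1$ and
$\varphi(x)=\log W(x_0,x_1)$ for a weight function $W:E\to(0,\infty)$. Here
$W$ is an infinite irreducible non-negative matrix, $\e^{\cP(H)}$ is the
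Perron value of a finite truncation of $W$, and $\mu_H$ is the Markov
measure formed from its Perron vectors. We have
$p_G(s)=\log\Phi(\e^{-s})$, where
$\Phi(z):=\sum_{\gamma\in\cL}W(\gamma)z^{|\gamma|}$ and $W(\gamma)$ is the
product of the weights along $\gamma$. The loaded graph is positive
recurrent and unstable precisely when $\Phi(R)=1$ and $\Phi'(R)<\infty$ at
the radius of convergence $R$. It is then called \emph{unstable positive}.

The convergence of Perron values and vectors of truncations was studied by
Seneta \cite{Sen67}. For equilibrium measures the problem is treated by
Gurevich \cite{Gur96} and by Gurevich and Savchenko \cite[Section~6]{GS};
see \cite{Gur20} for its history. Every exhaustion of a stable loaded graph
is regular, whereas for a null recurrent one the measures always tend to
zero. Approximation results for other potentials were obtained by Freire and
Vargas \cite{FV} under a summability condition, and by R\"uhr \cite{Ruhr}
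for Gibbs measures. In the unstable positive case both kinds of behaviour
can occur in the same graph. This led to the following conjecture, which we
take from Gurevich \cite[Section~2]{Gur20}.

\begin{conj}
Every unstable positive loaded graph has both a regular and an irregular
exhaustion.
\end{conj}

The conjecture has been confirmed for petal graphs \cite{GS}, for bundles of
cascade graphs \cite{GN}, and for linear graphs with bounded jumps
\cite{Gur20}; regular exhaustions of linear graphs are also considered in
\cite{Gur21}. In each of these classes all cycles meet a fixed finite set of
vertices. In \cite[Section~6]{Gur20} Gurevich records two further open
questions for unstable positive loaded graphs. Is there always a regular
principal exhaustion? Is there always an exhaustion along which the measures
do not converge?

\subsection*{Regular and irregular exhaustions}

Our first result proves the regular half of the conjecture and answers the
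first question. For $a\in B\subset V$ let $G[B]$ be the union of all loops
with vertices in $B$. If there is such a loop, then $G[B]$ is a connected
principal subgraph, namely the irreducible component of $a$ in the
truncation to $B$.

\begin{thm}[Regular exhaustions]\label{thm:regular}
Every positive recurrent system has a regular principal exhaustion. In fact,
there is an enumeration $v_1=a,v_2,v_3,\dots$ of $V$ such that the graphs
$G[\{v_1,\dots,v_n\}]$, for all large $n$, form a regular exhaustion.
\end{thm}

The other half of the conjecture is false in general, and there is exactly
one obstruction to it.

\begin{defn}
The graph $G$ is \emph{uniserial} if it has a finite connected subgraph
$K_0$ such that the finite connected subgraphs containing $K_0$ are totally
ordered by inclusion.
\end{defn}

\begin{thm}[Dichotomy]\label{thm:dichotomy}
For a positive recurrent system $(G,\varphi,\psi)$ the following are
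equivalent.
\begin{enumerate}
\item Every exhaustion is regular.
\item No exhaustion is irregular.
\item The system is stable or $G$ is uniserial.
\end{enumerate}
In particular, the conjecture holds for an unstable positive loaded graph if
and only if the underlying graph is not uniserial.
\end{thm}

Proposition~\ref{prop:structure} shows that the uniserial graphs are the
one-ended chains of cycles attached to a finite graph. Hence the conjecture
holds, for instance, whenever $G$ has a vertex of infinite degree or
infinitely many vertices of out-degree at least three. It fails for the
birth and death chain in Example~\ref{exa:birthdeath}. Since a regular and
an irregular exhaustion can be interlaced, the two theorems also answer the
second question: an unstable system has a non-convergent exhaustion if and
only if $G$ is not uniserial.

\subsection*{Partial escape of mass}

Let $\cM$ be the set of limit masses of exhaustions, and let
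$\cM^{\mathrm{pr}}$ be the set of limit masses of principal exhaustions. For
positive recurrent unstable shifts with $\varphi=0$ and $\psi=1$, Iommi,
Todd and Velozo \cite{ITV} showed that every $c\mu$ with $c\in[0,1]$ is a
limit of invariant measures whose entropies tend to the topological entropy.
For measures which come from subgraphs the picture is different.

\begin{thm}[Limit masses]\label{thm:masses}
For every positive recurrent system, $\cM^{\mathrm{pr}}$ and $\cM$ are
closed subsets of $[0,1]$ containing $1$. Conversely, for every closed
$M\subset[0,1]$ with $1\in M$ there is an unstable positive loaded graph,
with all in-degrees and out-degrees at most two, such that
\[
\cM^{\mathrm{pr}}=M\quad\text{and}\quad\cM=M\cup\{0\}.
\]
\end{thm}

Together with Theorem~\ref{thm:dichotomy}, this shows that the sets which
occur as $\cM$ are exactly $\{1\}$ and the closed subsets of $[0,1]$
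containing both $0$ and $1$.

Theorems~\ref{thm:regular} and~\ref{thm:dichotomy} are proved in
Section~\ref{sec:exhaustions}. The main idea is to order the vertices by
their mean passage time to $a$. Discarding those with mean passage time
greater than $L$ lowers the pressure by $o(1/L)$, while the lengths of the
remaining loops have an exponential tail on the scale $L$. Thus the change
of pressure is too small to move mass onto long loops. The proof of
Theorem~\ref{thm:masses} is given in Section~\ref{sec:masses}.

\section{Basic properties of the loop space}\label{sec:basic}

In this section we reduce the convergence of $\mu_{H_n}$ to the convergence
of a single sequence of numbers. Choose $D\ge1$ larger than both
$\sum_{n\ge2}\var_n\varphi$ and $\sum_{n\ge1}\var_n\psi$. For
$f\in\{\varphi,\psi\}$, the sum $\sum_{k<|w|}f\circ\sigma^k$ oscillates by
at most $D$ on $[w]$. Since $\sigma^{|w|}[ww']=[w']$, we obtain
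\begin{equation}\label{eq:additive}
S_wf+S_{w'}f-D\le S_{ww'}f\le S_wf+S_{w'}f.
\end{equation}
Since $\psi>0$, we also have
\begin{equation}\label{eq:suffix}
S_{w'}\psi\le S_{ww'}\psi,\qquad\text{and}\qquad
\sup_{[w_0]}\psi\le S_w\psi+D\quad\text{if }|w|\ge1.
\end{equation}
On the full shift $\tilde\Sigma$ we have
$\var_n\tilde f\le\sum_{j>n}A\theta^j$ for $n\ge1$ and
$f\in\{\varphi,\psi\}$. We may therefore use the following standard results
(see \cite[Chapter~2]{MU}, and also \cite{Sar03}).

\begin{fact}\label{fact:gibbs}
Let $F$ be a countable alphabet, and let $f:F^{\N}\to\R$ be such that the
numbers $\var_nf$, $n\ge1$, are finite and decay exponentially.
\begin{enumerate}
\item The pressure $P(f)$ is the supremum of the pressures over finite
subalphabets. It is finite if and only if
$\sum_{i\in F}\exp(\sup_{[i]}f)<\infty$.
\item If $P(f)<\infty$, then there is exactly one shift invariant
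probability measure $\nu$, the Gibbs measure, for which the ratios
\[
\nu([\omega])\Big/\exp\Bigl(\sum_{k<n}f(\sigma^kx)-nP(f)\Bigr),
\qquad n\ge1,\ \omega\in F^n,\ x\in[\omega],
\]
are bounded away from zero and infinity.
\end{enumerate}
\end{fact}

These ratios lie in $[\e^{-2\kappa},\e^{2\kappa}]$ with
$\kappa:=\sum_{n\ge1}\var_nf$, whatever the alphabet. Indeed, on a full
shift the corresponding ratios for the eigenmeasure of the transfer
operator, as well as the values of the normalised eigenfunction, lie in
$[\e^{-\kappa},\e^{\kappa}]$. If $\nu$ is the Gibbs measure of
$\tilde\varphi-s\tilde\psi$ on $F^{\N}$, then the Gibbs property and
Jensen's inequality give
\begin{equation}\label{eq:jensen}
p_F(s')\ge p_F(s)+(s-s')\int\tilde\psi\,d\nu\qquad(s'\in\R).
\end{equation}

The next lemma is a form of the invariance of the induced pressure under
inducing \cite[Section~3]{JKL}. We include the short proof in our setting.

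\begin{lem}[Inducing]\label{lem:inducing}
Let $H$ be a connected subgraph containing $a$.
\begin{enumerate}
\item If $H$ is finite, then $p_H(\cP(H))=0$. Moreover, $\mu_H$ is given by
\eqref{eq:lift} with $\PP$ replaced by the Gibbs measure $\PP_H$ of
$\tilde\varphi-\cP(H)\tilde\psi$ on $\cL_H^{\N}$.
\item For $s\in\R$ we have $\cP(H)\le s$ if and only if $p_H(s)\le0$.
\end{enumerate}
\end{lem}

\begin{proof}
ad (1): The measure $\mu_H$ is ergodic, and for paths $w$ in $H$ the number
$\mu_H([w])$ is comparable to $\exp(S_w\varphi-\cP(H)S_w\psi)$, with
constants depending on $H$ (see \cite{Bow} and \cite[Section~2.2]{MU}).
Summing over $w\in\cL_H^n$ gives $p_H(\cP(H))=0$. The normalised restriction
of $\mu_H$ to $[a]$ is invariant under the first return map, which is the
shift on $\cL_H^{\N}$. Hence it equals $\PP_H$, and Kac's formula gives the
claim.

ad (2): Let $K\subset H$ be finite and connected and contain $a$. Since
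$\tilde\psi$ is bounded away from zero on $\cL_K^{\N}$, part (1) shows that
$p_K(s)\le0$ if and only if $\cP(K)\le s$. Every finite subset of $\cL_H$
lies in some such $\cL_K$. Thus $p_H=\sup_Kp_K$ by
Fact~\ref{fact:gibbs}\,(1), while $\cP(H)=\sup_K\cP(K)$.
\end{proof}

From now on we assume that the system is positive recurrent. Replacing
$\varphi$ by $\varphi-\cP(G)\psi$ and enlarging $A$ and $D$, we may assume
that
\[
\cP(G)=0.
\]
Fix a loop $\gamma_*$, and let $\cF$ be the set of finite connected
subgraphs containing $\gamma_*$. After omitting finitely many terms, every
exhaustion consists of elements of $\cF$. For $H\in\cF\cup\{G\}$ put
\[
t_H:=-\cP(H).
\]
Then $0\le t_H\le t_*$, where $t_*$ is the value for the graph formed by
$\gamma_*$. We set $\PP_G:=\PP$, and write $\EE_H$ and $\EE$ for
expectations with respect to $\PP_H$ and $\PP$. These measures are regarded
as measures on $\tilde\Sigma$ and also on $\Sigma$.

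If $x\in\Sigma$ visits $a$ at a positive time, let $\gamma(x)$ be the
initial segment of $x$ up to the first such time, and put
$\ell(x):=S_{\gamma(x)}\psi$. On $\tilde\Sigma$ the path $\gamma$ is the
first loop, and $\tilde\psi\le\ell$. Positive recurrence gives
$\EE\ell<\infty$. By Fact~\ref{fact:gibbs}, the system is stable if and only
if $\EE\e^{t\ell}<\infty$ for some $t>0$.

For $v\in V$ fix a shortest path $\alpha_v$ from $a$ to $v$ and a shortest
path $\beta_v$ from $v$ to $a$; both have length zero if $v=a$. Let
$N_v(x)$ be the number of $k\in\{0,\dots,|\gamma(x)|-1\}$ with $x_k=v$.

\begin{lem}[Uniform distortion]\label{lem:distortion}
There are constants $C\ge1$ and $\delta_v\in(0,1]$, $v\in V$, such that the
following hold for all $H\in\cF\cup\{G\}$.
\begin{enumerate}
\item For every path $\omega$ in $H$ from $a$ to $a$,
\[
C^{-1}\le\PP_H([\omega])\big/\exp(S_\omega\varphi+t_HS_\omega\psi)\le C.
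\]
\item If $w,w'$ are paths in $H$ from $a$ to the same vertex, and
$B\subset\Sigma$ is a Borel set, then
\[
\PP_H\bigl(\sigma^{-|w|}B\mid[w]\bigr)\le
C\,\PP_H\bigl(\sigma^{-|w'|}B\mid[w']\bigr).
\]
\item If $H$ contains $\alpha_v\beta_v$, then
$\PP_H([w\beta_v]\mid[w])\ge\delta_v$ for every path $w$ in $H$ from $a$ to
$v$, and $\PP_H(N_v>k)\le(1-\delta_v)^k$ for $k\ge1$.
\item For every non-empty $F\subset\cL_H$,
\[
1-C\,\PP_H(\gamma\notin F)\le\exp p_F(-t_H)\le
1-C^{-1}\PP_H(\gamma\notin F).
\]
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) follows from $p_H(-t_H)=0$, the bound $t_H\le t_*$, and the remark
after Fact~\ref{fact:gibbs}.

ad (2): Let $v$ be the common endpoint and put
$g(u):=\exp(S_u\varphi+t_HS_u\psi)$. By (1) and \eqref{eq:additive}, for
every path $u$ in $H$ from $v$ to $a$, both $\PP_H([wu])/g(w)$ and
$\PP_H([w'u])/g(w')$ are comparable to $g(u)$, with uniform constants. Up to
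points which visit $a$ only finitely often, every cylinder in
$[v]\cap\Sigma_H$ is a disjoint union of cylinders of such paths $u$. Hence
the two quotients are uniformly comparable with each other for every path
$u$ starting at $v$, including the path of length zero. Dividing by the
latter case proves (2) for cylinders, after enlarging $C$. It follows for
open sets, and then for Borel sets by outer regularity.

ad (3): For $v=a$ take $\delta_a=1$. For $v\ne a$, parts (2) and (1) give
\[
\PP_H([w\beta_v]\mid[w])\ge C^{-1}\PP_H([\alpha_v\beta_v])
\ge C^{-2}\exp(S_{\alpha_v\beta_v}\varphi)=:\delta_v.
\]
The event $\{N_v\ge k\}$ is a disjoint union of cylinders $[w]$, where $w$
ends with the $k$-th visit to $v$. On $[w\beta_v]$ we have $N_v=k$.
Therefore $\PP_H(N_v>k)\le(1-\delta_v)\PP_H(N_v\ge k)$.

ad (4): Apply (2) with one of the two paths of length zero. Given the first
$n$ loops, the probability that the next one is not in $F$ then lies between
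$C^{-1}\PP_H(\gamma\notin F)$ and $C\,\PP_H(\gamma\notin F)$. By (1), the
probability that the first $n$ loops belong to $F$ has exponential rate
$p_F(-t_H)$.
\end{proof}

For a connected subgraph $H$ containing $a$ we define its \emph{defect}
\[
\eps(H):=\PP(\gamma\notin\cL_H).
\]
The defect decreases as $H$ increases, and it tends to zero along every
exhaustion. Every edge lies on a loop, so $\eps(H)>0$ if $H\ne G$.

\begin{prop}[Pressure and defect]\label{prop:defect}
There is a constant $C_1$ such that for all $H\in\cF$,
\[
\mu_H([a])\le C\,\frac{t_H}{\eps(H)}\qquad\text{and}\qquad
t_H\le C_1\eps(H).
\]
\end{prop}

\begin{proof}
Lemma~\ref{lem:distortion}\,(4), applied to $G$ and $F=\cL_H$, gives
\begin{equation}\label{eq:defect}
1-C\eps(H)\le\exp p_H(0)\le1-\eps(H)/C.
\end{equation}
Together with \eqref{eq:jensen} this yields
$-t_H\EE_H\tilde\psi\le p_H(0)\le-\eps(H)/C$. Since
$\mu_H([a])=1/\EE_H\tilde\psi$, the first inequality follows.

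For the second, let $\nu$ be the Gibbs measure of $\tilde\varphi$ on
$\cL_H^{\N}$. By continuity at the point $(\gamma_*,\gamma_*,\dots)$, there
is $k$ such that $\tilde\psi$ is bounded away from zero on $[\gamma_*^k]$.
Since $p_H(0)\le0$, the Gibbs property bounds $\nu([\gamma_*^k])$ from below
independently of $H$. Hence $\int\tilde\psi\,d\nu\ge\delta$ for some
$\delta>0$ independent of $H$. By \eqref{eq:jensen} we have
$0=p_H(-t_H)\ge p_H(0)+\delta t_H$. If $C\eps(H)\le1/2$, then
\eqref{eq:defect} gives $\delta t_H\le2C\eps(H)$. Otherwise
$t_H\le t_*\le2Ct_*\eps(H)$.
\end{proof}

For $H\in\cF$ we put
\[
c(H):=\frac{\mu_H([a])}{\mu([a])}=\frac{\EE\tilde\psi}{\EE_H\tilde\psi}.
\]
For loaded graphs and $c\in\{0,1\}$, the criterion in the next proposition
is contained in \cite[Theorem~6.4]{GS}; see also \cite[Section~2]{Gur20}.

\begin{prop}[Convergence on the loop space]\label{prop:convergence}
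For every exhaustion $(H_n)$, the measures $\PP_{H_n}$ converge weakly to
$\PP$ on $\tilde\Sigma$, and $\limsup_nc(H_n)\le1$. The exhaustion has limit
mass $c$ if and only if $c(H_n)\to c$.
\end{prop}

\begin{proof}
Let $F\subset\cL$ be finite and non-empty. For large $n$ we have
$F\subset\cL_{H_n}$. Since $p_F(0)\le p_F(-t_{H_n})$,
Lemma~\ref{lem:distortion}\,(4) for $G$ and for $H_n$ gives
\[
\PP_{H_n}(\gamma\notin F)\le C^2\,\PP(\gamma\notin F).
\]
As the measures $\PP_{H_n}$ are shift invariant, they form a tight sequence.
By Proposition~\ref{prop:defect} we have $t_{H_n}\to0$. Hence, by
Lemma~\ref{lem:distortion}\,(1), every weak accumulation point is an
invariant Gibbs measure of $\tilde\varphi$, and so equals $\PP$.

Since $\tilde\psi$ is positive and continuous, it follows that
$\liminf_n\EE_{H_n}\tilde\psi\ge\EE\tilde\psi$. Finally, let $f$ be the
indicator function of a cylinder $[w]$. Then $\tilde f$ is continuous and
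bounded by $N_{w_0}$, so it is uniformly integrable for large $n$ by
Lemma~\ref{lem:distortion}\,(3). Consequently,
\[
\frac{\mu_{H_n}([w])}{\mu_{H_n}([a])}=\EE_{H_n}\tilde f\longrightarrow
\EE\tilde f=\frac{\mu([w])}{\mu([a])}<\infty,
\]
which proves the last assertion.
\end{proof}

\section{Regular and irregular exhaustions}\label{sec:exhaustions}

In the first part of this section we construct regular exhaustions. In the
second part we obtain irregular ones from proper subgraphs of full pressure,
and we show that an unstable system has enough such subgraphs unless its
graph is uniserial. The third part describes the uniserial graphs.

\subsection{Mean passage times}

For $v\in V$ define a probability measure $\QQ_v$ on $[v]$ and the
\emph{mean passage time} $m(v)$ by
\[
\QQ_v(B):=\PP\bigl(\sigma^{-|\alpha_v|}B\mid[\alpha_v]\bigr),\qquad
m(v):=\int\ell\,d\QQ_v.
\]
Then $m(a)=\EE\ell$. Since $\alpha_v$ does not return to $a$, it follows
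from \eqref{eq:suffix} that
\begin{equation}\label{eq:m}
\sup_{[v]}\psi-D\le m(v)\le\EE\ell/\PP([\alpha_v])<\infty.
\end{equation}
By Lemma~\ref{lem:distortion}\,(2), for every path $w$ from $a$ to $v$,
\begin{equation}\label{eq:markov}
C^{-1}\QQ_v(B)\le\PP\bigl(\sigma^{-|w|}B\mid[w]\bigr)\le C\,\QQ_v(B).
\end{equation}
For $L\ge L_*:=\max\{D,m(a)\}$ put
\[
V_L:=\{v\in V:m(v)\le L\}.
\]
This set contains $a$ and may be infinite. Let $U_L\subset\tilde\Sigma$ be
the event that $\gamma$ has a vertex outside $V_L$.

\begin{lem}\label{lem:exit}
We have $L\,\PP(U_L)\to0$ as $L\to\infty$.
\end{lem}

\begin{proof}
The event $U_L$ is a disjoint union of cylinders $[w]$, where $w$ is the
initial segment of $\gamma$ up to its first vertex $v\notin V_L$. On $[w]$
we have $\ell\ge\ell\circ\sigma^{|w|}$ by \eqref{eq:suffix}. Hence
\eqref{eq:markov} gives $\EE(\ell\mid[w])\ge m(v)/C>L/C$. Summing over $w$,
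we obtain
\[
L\,\PP(U_L)\le C\int_{U_L}\ell\,d\PP.
\]
The right-hand side tends to zero, because $\ell$ is integrable and the sets
$U_L$ decrease to the empty set.
\end{proof}

The next proof follows the classical argument, known from Khas'minskii's
lemma, by which a uniform bound on first moments yields an exponential tail.
The factor $1/L$ will be essential.

\begin{lem}\label{lem:tail}
Put $C_2:=2C+3$. For $L\ge L_*$ and all integers $j\ge1$,
\[
\PP\bigl(\{\ell>jC_2L\}\setminus U_L\bigr)\le\frac{m(a)}{L}\,2^{-j}.
\]
\end{lem}

\begin{proof}
Put $\Lambda:=2CL+D$. We cut the loop $\gamma$ into consecutive
\emph{pieces}. Each piece is the shortest initial segment $u$ of the
remaining part of $\gamma$ with $S_u\psi>\Lambda$. We stop when there is no
such segment, leaving a remainder $u$ with $S_u\psi\le\Lambda$.

Suppose that all vertices of $\gamma$ lie in $V_L$. By \eqref{eq:m}, each
edge $e$ of $\gamma$ satisfies $S_e\psi\le L+D$. By minimality and
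\eqref{eq:additive}, each piece $u$ satisfies
$S_u\psi\le\Lambda+L+D\le C_2L$. Hence, if $\ell>jC_2L$, then $\gamma$ has
at least $j$ pieces. It therefore suffices to estimate the probability of
the event $A_j$ that $\gamma$ has at least $j$ pieces and that the first $j$
of them have all their vertices in $V_L$.

On $A_1$ we have $\ell>\Lambda-D=2CL$ by \eqref{eq:additive}, so
$\PP(A_1)\le m(a)/(2L)$. The event $A_j$ is a disjoint union of cylinders
$[w]$, where $w$ is the concatenation of the first $j$ pieces and ends at
some $v\in V_L$. On $[w]\cap A_{j+1}$ we have
$\ell\circ\sigma^{|w|}>2CL$. By \eqref{eq:markov} and Markov's inequality,
\[
\PP(A_{j+1}\mid[w])\le C\,\QQ_v(\ell>2CL)\le\frac{m(v)}{2L}\le\frac12.
\]
Thus $\PP(A_{j+1})\le\PP(A_j)/2$, and the lemma follows.
\end{proof}

\begin{prop}[Regularity criterion]\label{prop:criterion}
An exhaustion $(H_n)$ is regular in each of the following cases.
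\begin{enumerate}
\item The system is stable.
\item There are $L_n\ge L_*$ such that all vertices of $H_n$ lie in
$V_{L_n}$ and $L_n\eps(H_n)\to0$.
\end{enumerate}
\end{prop}

\begin{proof}
Write $t_n:=t_{H_n}$, and put
\[
\Delta_n:=\int_{\{\gamma\in\cL_{H_n}\}}\ell\,(\e^{t_n\ell}-1)\,d\PP.
\]
By Lemma~\ref{lem:distortion}\,(1) we have
$\PP_{H_n}([\omega])\le C^2\exp(t_nS_\omega\psi)\,\PP([\omega])$ for
$\omega\in\cL_{H_n}$. Since $\tilde\psi\le\ell$, for every $r>0$ this gives
\[
\int_{\{\tilde\psi>r\}}\tilde\psi\,d\PP_{H_n}\le
C^2\int_{\{\ell>r\}}\ell\,d\PP+C^2\Delta_n.
\]
If $\Delta_n\to0$, then this estimate and the weak convergence
$\PP_{H_n}\to\PP$ imply $\EE_{H_n}\tilde\psi\to\EE\tilde\psi$. The
exhaustion is then regular by Proposition~\ref{prop:convergence}.

In case (1), $\ell$ has an exponential moment and $t_n\to0$. Hence
$\Delta_n\to0$ by dominated convergence.

In case (2), Proposition~\ref{prop:defect} shows that
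$\eta_n:=C_2L_nt_n\to0$. We split the integral defining $\Delta_n$ according
to the integer $j\ge0$ with $jC_2L_n<\ell\le(j+1)C_2L_n$. Using
Lemma~\ref{lem:tail} for $j\ge1$, we obtain
\[
\Delta_n\le m(a)(\e^{\eta_n}-1)
+C_2\,m(a)\sum_{j\ge1}(j+1)2^{-j}\bigl(\e^{(j+1)\eta_n}-1\bigr).
\]
This tends to zero by dominated convergence.
\end{proof}

\begin{prop}[Comparison]\label{prop:comparison}
There are finite sets $B_k\subset V$, increasing to $V$, such that the
graphs $G_k:=G[B_k]$ form an exhaustion with the following property. If
$(H_n)$ is an exhaustion such that, for all large $n$ and $k$, one of $H_n$
and $G_k$ contains the other, then $(H_n)$ is regular.
\end{prop}

\begin{proof}
Consider $k$ so large that $2^k\ge L_*$ and $V_{2^k}$ contains the vertices
of $\gamma_*$. Choose increasing finite sets $B_k\subset V_{2^k}$ which
contain these vertices and satisfy
\[
\eps(G[B_k])\le\PP(U_{2^k})+4^{-k}.
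\]
By Lemma~\ref{lem:exit} we have $2^k\eps(G_k)\to0$. Since every loop has
positive probability, $(G_k)$ is an exhaustion.

Let $(H_n)$ be as in the statement. For large $n$ there is a largest
$k=k(n)$ with $G_k\subset H_n$, and $k(n)\to\infty$. By assumption
$H_n\subset G_{k(n)+1}$. Hence, with $L_n:=2^{k(n)+1}$, all vertices of
$H_n$ lie in $V_{L_n}$, and
\[
L_n\eps(H_n)\le2\cdot2^{k(n)}\eps(G_{k(n)})\longrightarrow0.
\]
Now apply Proposition~\ref{prop:criterion}\,(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:regular}]
Enumerate $V$, beginning with $a$, so that each $B_k$ is an initial segment.
Any two initial segments are comparable under inclusion, so
Proposition~\ref{prop:comparison} applies to
$H_n:=G[\{v_1,\dots,v_n\}]$.
\end{proof}

\begin{rem}
For linear graphs with bounded jumps, Gurevich \cite[Section~5]{Gur20} uses
the subgraph generated by the loops of length at most $n$. He shows that its
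pressure differs from that of $G$ by $o(1/n)$ and that all its loops have
length $O(n)$. Proposition~\ref{prop:criterion} extends this comparison of
scales. In a general graph a finite subgraph contains arbitrarily long
loops, and the mean passage time takes over the role of the length. Sublevel
sets of a coercive Lyapunov function are used as truncation sets by
Infanger, Glynn and Liu \cite{IGL} for a different approximation, in which a
truncated transition matrix is made stochastic again.
\end{rem}

\subsection{Subgraphs of full pressure}

Let $Z\subset V$ be finite with $a\in Z$. A \emph{$Z$-excursion} is a path
of positive length with both endpoints in $Z$ and no interior vertex in $Z$.
For $u,v\in Z$ let $\cE_Z(u,v)$ be the set of $Z$-excursions from $u$ to $v$
of length at least two.

\begin{lem}\label{lem:heavy}
If the system is unstable, then there are $u,v\in Z$ such that
\begin{equation}\label{eq:heavy}
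\sum_{w\in\cE_Z(u,v)}\exp(S_w\varphi+tS_w\psi)=\infty
\quad\text{for all }t>0.
\end{equation}
For such a pair, every connected subgraph $G'$ which contains $a$ and all
paths in $\cE_Z(u,v)$ satisfies $\cP(G')=0$.
\end{lem}

\begin{proof}
Suppose that there is no such pair. There are finitely many pairs and
finitely many $Z$-excursions of length one. Hence, for some $t_0>0$, the sum
of $\exp(S_w\varphi+t_0S_w\psi)$ over all $Z$-excursions is finite. If $w$
is a $Z$-excursion from $u$ to $v$, then Lemma~\ref{lem:distortion}\,(1),
(3) and \eqref{eq:additive} give
\[
\QQ_u([w])\le\frac{\PP([\alpha_uw\beta_v])}{\delta_v\,\PP([\alpha_u])}
\le C_Z\exp(S_w\varphi),
\]
with a constant $C_Z$ independent of $w$.

Write $x\in\tilde\Sigma$ as a concatenation $w^1w^2\cdots$ of
$Z$-excursions, and put $Y_i:=S_{w^i}\psi$. By \eqref{eq:markov},
\[
\EE\bigl(\e^{2tY_i}\mid w^1,\dots,w^{i-1}\bigr)\le1+\eta(t),\qquad
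\eta(t):=CC_Z\sum_w\bigl(\e^{2tS_w\psi}-1\bigr)\e^{S_w\varphi},
\]
where $w$ runs through all $Z$-excursions. By dominated convergence,
$\eta(t)\to0$ as $t\downarrow0$. We have $\gamma=w^1\cdots w^N$ with
$N:=\sum_{v\in Z}N_v$, and hence $\ell\le Y_1+\dots+Y_N$. The
Cauchy--Schwarz inequality yields
\[
\EE\e^{t\ell}\le\sum_{n\ge1}\PP(N=n)^{1/2}\,(1+\eta(t))^{n/2}.
\]
By Lemma~\ref{lem:distortion}\,(3), $\PP(N=n)$ decays exponentially. So the
series converges for small $t>0$, which contradicts instability.

For the second assertion, let $\alpha$ and $\beta$ be shortest paths in $G'$
from $a$ to $u$ and from $v$ to $a$. The paths $\alpha w\beta$ with
$w\in\cE_Z(u,v)$ are distinct loops in $G'$. By \eqref{eq:additive},
\eqref{eq:heavy} and Fact~\ref{fact:gibbs}\,(1), we have
$p_{G'}(-t)=\infty$ for all $t>0$. Lemma~\ref{lem:inducing}\,(2) gives
$-t<\cP(G')\le0$ for all $t>0$.
\end{proof}

\begin{prop}\label{prop:full}
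Suppose that the system is unstable and $G$ is not uniserial. Then every
$K_0\in\cF$ is contained in a connected subgraph $G'\ne G$ with
$\cP(G')=0$.
\end{prop}

\begin{proof}
Suppose that this fails for some $K_0$. We show that the finite connected
subgraphs containing $K_0$ are totally ordered.

Let $K$ be such a subgraph, let $Z$ be its vertex set, and choose $u,v\in Z$
satisfying \eqref{eq:heavy}. Let $K'$ be connected with
$K_0\subset K'\subset K$, and suppose that $K'$ contains $u$ and $v$. The
union of $K'$ and the paths in $\cE_Z(u,v)$ is connected and has pressure
zero by Lemma~\ref{lem:heavy}. It is therefore equal to $G$. Every edge of a
path in $\cE_Z(u,v)$ has an endpoint outside $Z$, and only its first edge
starts in $Z$. We conclude:
\begin{itemize}
\item[(i)] $K$ is the only connected graph between $K_0$ and $K$ which
contains $u$ and $v$.
\item[(ii)] $u$ is the unique vertex of $Z$ from which an edge of $G$ leads
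to $V\setminus Z$.
\end{itemize}

Now let $K_1,K_2$ be finite connected subgraphs containing $K_0$, and choose
$u,v$ as above for $K:=K_1\cup K_2$. We may assume that $u$ is a vertex of
$K_1$. If $v$ is also a vertex of $K_1$, then $K_1=K$ by (i).

Otherwise $v$ belongs to $K_2$ but not to $K_1$. An edge leads from $u$ to a
vertex outside $K$, hence outside $K_1$. By (ii) applied to $K_1$, there is
only one vertex of $K_1$ with this property. A path in $K_2$ from $a$ to $v$
has to leave the vertex set of $K_1$, so it passes through $u$. Thus $K_2$
contains both $u$ and $v$, and $K_2=K$ by (i).

In either case one of $K_1$ and $K_2$ contains the other. So $G$ is
uniserial, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy}]
Clearly, (1) implies (2).

Assume (3). If the system is stable, then (1) follows from
Proposition~\ref{prop:criterion}\,(1). If $G$ is uniserial and $(H_n)$ is
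any exhaustion, then $H_n$ and $G_k$ contain $K_0$ for all large $n$ and
$k$, and so they are comparable. Hence (1) follows from
Proposition~\ref{prop:comparison}.

Finally, assume that (3) fails. We construct an irregular exhaustion.
Enumerate the edges of $G$ and take any $H_0\in\cF$. Given $H_{n-1}$, choose
$K\in\cF$ containing $H_{n-1}$ and the first $n$ edges. By
Proposition~\ref{prop:full} there is a connected subgraph $G'\supset K$ with
$\cP(G')=0$ and $\eps(G')>0$. By the definition of $\cP(G')$, we find
$H_n\in\cF$ with $K\subset H_n\subset G'$ and $t_{H_n}\le\eps(G')/n$. Since
$\eps(H_n)\ge\eps(G')$, Proposition~\ref{prop:defect} gives
$\mu_{H_n}([a])\le C/n$. By Proposition~\ref{prop:convergence}, the
exhaustion $(H_n)$ is irregular.
\end{proof}

\begin{rem}
The last step keeps the defect bounded below while the pressure tends to
zero. For linear graphs, Gurevich \cite[Section~4]{Gur20} achieves this by
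adjoining very long loops to a fixed finite subgraph.
Proposition~\ref{prop:full} supplies the required subgraphs in general.
\end{rem}

\subsection{Uniserial graphs}

We use the usual notion of an ear of a directed graph. An \emph{ear} of a
connected subgraph $K$ is a path of positive length which has both endpoints
in $K$, has no edge in $K$, and whose interior vertices are distinct and lie
outside $K$.

\begin{prop}\label{prop:structure}
The graph $G$ is uniserial if and only if $G=\bigcup_{n\ge0}K_n$, where
$K_0$ is finite and connected and, for every $n\ge1$,
\begin{enumerate}
\item $K_n$ is the union of $K_{n-1}$ and an ear $w^n$ of $K_{n-1}$;
\item $w^{n+1}$ starts at an interior vertex of $w^n$, and ends at the same
or an earlier interior vertex of $w^n$.
\end{enumerate}
In particular, all degrees of a uniserial graph are finite, and all but
finitely many vertices have in-degree and out-degree at most two.
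\end{prop}

\begin{proof}
Let $K$ be finite and connected. An edge not in $K$ which starts (ends) at a
vertex of $K$ is the first (last) edge of an ear. Every connected subgraph
strictly containing $K$ contains an ear of $K$. Adjoining two different ears
to $K$ gives two incomparable connected subgraphs.

Suppose that $G$ is uniserial. Then every finite connected $K\supset K_0$
has exactly one ear, and we define $K_n$ and $w^n$ by (1). Every finite
connected subgraph containing $K_0$ is one of the $K_n$, so their union is
$G$. An endpoint of $w^{n+1}$ in $K_{n-1}$ would give a second ear of
$K_{n-1}$. Hence both endpoints are interior vertices of $w^n$. If $w^{n+1}$
ended later on $w^n$ than it starts, then substituting it for the
corresponding segment of $w^n$ would again give a second ear. This proves
(2).

Conversely, assume (1) and (2). An ear of $K_{n-1}$ begins with the first
edge of $w^n$. It can deviate from $w^n$ only along the first edge of
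$w^{n+1}$. After that it can return to $K_n$ only at the terminal vertex of
$w^{n+1}$, which it has already visited. This is impossible for an ear.
Hence $w^n$ is the only ear of $K_{n-1}$, and the $K_n$ are the only finite
connected subgraphs containing $K_0$.
\end{proof}

\begin{example}[Birth and death chain]\label{exa:birthdeath}
Let $V=\{0,1,2,\dots\}$ with edges $(k,k+1)$ and $(k+1,k)$ for $k\ge0$, and
let $a=0$. The finite connected subgraphs containing $0$ are the principal
subgraphs on the sets $\{0,\dots,n\}$, $n\ge1$, so $G$ is uniserial. Put
$\rho_k:=(k+1)^{-2}$ for $k\ge0$, $\rho_{-1}:=0$, and
\[
W(k,k+1):=\frac{\rho_k}{\rho_{k-1}+\rho_k},\qquad
W(k+1,k):=\frac{\rho_k}{\rho_k+\rho_{k+1}}.
\]
This stochastic matrix has the summable reversible measure
$(\rho_{k-1}+\rho_k)_{k\ge0}$. Hence $\Phi(1)=1$ and $\Phi'(1)<\infty$.

Given $\delta\in(0,1/2)$, choose $k\ge1$ such that all edges between
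vertices $\ge k$ have weight at least $1/2-\delta$. Consider the loops which
go straight to $k$, follow a closed path of length $2n$ in
$\{k,k+1,\dots\}$, and go straight back to $0$. Their total weight is at
least a positive constant times
$\frac1{n+1}\binom{2n}{n}(1/2-\delta)^{2n}$. As $\delta$ is arbitrary,
$\Phi$ has radius of convergence $1$. Thus the loaded graph is unstable
positive, and yet all its exhaustions are regular by
Theorem~\ref{thm:dichotomy}.
\end{example}

\section{Proof of Theorem~\ref{thm:masses}}\label{sec:masses}

We first describe a family of loaded graphs. For $n\ge1$ put
\[
b_n:=b\,4^{-n^2},\qquad h_n:=4^{(n-1)^2+1},
\]
where $b\in(1,4)$ is chosen so that $\sum_nb_n=1$. Let $\lambda_n$ be
integers, to be specified below, with
\begin{equation}\label{eq:window}
h_n\le\lambda_n\le n^3h_n.
\end{equation}
Since $h_{n+1}/h_n=4^{2n-1}\ge n^3+1$, we have
$\lambda_{n+1}-\lambda_n\ge4$. Let $(q_n)$ be the sequence
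$2,1,4,3,6,5,\dots$, and put $r_n:=\lambda_n-q_n-1$. Then $r_1=1$ and
$(r_n)$ is strictly increasing.

The graph $G$ consists of an outgoing ray $a\to y_1\to y_2\to\cdots$, an
incoming ray $\cdots\to z_2\to z_1\to a$ which meets it only in $a$, and the
edges $(y_{r_n},z_{q_n})$, $n\ge1$. The edges of the rays have weight $1$,
and $(y_{r_n},z_{q_n})$ has weight $b_n$. The graph is connected, and all
in-degrees and out-degrees are at most two. For each $n$ there is one loop
through $(y_{r_n},z_{q_n})$, of length $\lambda_n$ and weight $b_n$, and
there are no other loops. By \eqref{eq:window},
\[
T:=\sum_nb_n\lambda_n<\infty,\qquad
\sum_nb_n\e^{t\lambda_n}=\infty\quad(t>0).
\]
So the loaded graph is unstable positive, and $\cP(G)=0$ by
Lemma~\ref{lem:inducing}\,(2).

The finite connected subgraphs are the unions $H_I$ of the loops indexed by
finite non-empty sets $I\subset\N$, and $H_I$ contains no other loops. We
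have $c(H_I)=T/T_I$, where $t_I>0$ and $T_I$ are determined by
\[
\sum_{n\in I}b_n\e^{t_I\lambda_n}=1,\qquad
T_I:=\sum_{n\in I}b_n\lambda_n\e^{t_I\lambda_n}.
\]
The graph $H_I$ is principal if and only if $I$ contains every $n\le\max I$
with $q_n\le\max_{j\in I}q_j$. Hence the principal ones are given by the
sets $\{1,\dots,k\}$ and by the sets
\[
I_i:=\{1,\dots,i-1\}\cup\{i+1\}
\]
for which $i$ is odd.

Let $i:=\min(\N\setminus I)$ and $k:=\max I$, and suppose that $i\ge2$. The
defect $\eps=\sum_{n\notin I}b_n$ lies in $[b_i,2b_i]$. We have
$\e^{t_I}(1-\eps)\le1$ and $b_k\e^{t_I\lambda_k}\le1$, as well as
$\eps=\sum_{n\in I}b_n(\e^{t_I\lambda_n}-1)\le t_IT_I$. Therefore
\begin{equation}\label{eq:three}
t_I\le4b_i,\qquad t_I\le\frac{k^2\log4}{\lambda_k},\qquad
T_I\ge\frac{b_i}{t_I}.
\end{equation}
In particular, $t_I\lambda_{i-1}\le4b_ii^3h_{i-1}\to0$ as $i\to\infty$. With
$A_i:=\sum_{n<i}b_n\lambda_n$ it follows that
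\begin{equation}\label{eq:bulk}
\sum_{n<i}b_n\lambda_n\e^{t_I\lambda_n}=(1+o(1))A_i\qquad(i\to\infty),
\end{equation}
uniformly in $I$ and in the choice of the $\lambda_n$.

\begin{lem}\label{lem:tuning}
For every sequence $(c_i)_{i\ge2}$ in $[0,1]$, the integers $\lambda_n$ can
be chosen according to \eqref{eq:window} so that $c(H_{I_i})-c_i\to0$.
\end{lem}

\begin{proof}
Put $\lambda_1:=h_1$ and $\lambda_2:=h_2$. Let $i\ge2$, and suppose that
$\lambda_1,\dots,\lambda_i$ have been chosen. Then $t_{I_i}$ and $T_{I_i}$
are functions of $\lambda=\lambda_{i+1}$, which we denote by $t_i(\lambda)$
and $T_i(\lambda)$. Among the integers allowed by \eqref{eq:window}, choose
$\lambda_{i+1}$ to minimise $|A_i/T_i(\lambda)-c_i|$. Since $A_i\to T$, it
suffices to show that this minimum tends to zero.

Put $d_i(\lambda):=b_{i+1}\lambda\e^{\lambda t_i(\lambda)}$. By
\eqref{eq:bulk} we have, uniformly in $\lambda$,
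\[
\frac{A_i}{T_i(\lambda)}=\frac{T}{T+d_i(\lambda)}+o(1).
\]
The equation
\[
b_{i+1}\e^{\lambda t_i(\lambda)}=1-\sum_{n<i}b_n\e^{t_i(\lambda)\lambda_n}
\]
shows that $t_i(\lambda)$ decreases and $\lambda t_i(\lambda)$ increases
with $\lambda$. Hence
\[
1\le\frac{d_i(\lambda+1)}{d_i(\lambda)}\le
\Bigl(1+\frac1\lambda\Bigr)\e^{t_i(\lambda)}=1+o(1).
\]
So the values of $A_i/T_i(\lambda)$ at consecutive admissible integers
differ by $o(1)$, uniformly in $\lambda$.

It remains to consider the two ends of the range. For $\lambda=h_{i+1}$,
\eqref{eq:three} gives $\lambda t_i(\lambda)\le4b_ih_{i+1}=16b$. Thus
$d_i(\lambda)\le b_{i+1}h_{i+1}\e^{16b}\to0$, and $A_i/T_i(\lambda)\to1$.
For $\lambda=(i+1)^3h_{i+1}$, \eqref{eq:three} gives
$t_i(\lambda)=O(b_i/i)$. Thus $T_i(\lambda)\to\infty$, and
$A_i/T_i(\lambda)\to0$. The available values therefore become dense in
$[0,1]$ as $i\to\infty$.
\end{proof}

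\begin{proof}[Proof of Theorem~\ref{thm:masses}]
Consider first an arbitrary positive recurrent system. By
Proposition~\ref{prop:convergence} we have $\cM\subset[0,1]$ and
\[
\cM=\bigcap_{K\in\cF}\overline{\{c(H):H\in\cF,\ H\supset K\}}.
\]
The same formula with $H$ principal describes $\cM^{\mathrm{pr}}$. Hence
both sets are closed. They contain $1$ by Theorem~\ref{thm:regular}.

Now let $M\subset[0,1]$ be closed with $1\in M$. Choose $c_i\in M$ such that
every point of $M$ is the limit of a subsequence with odd indices, and take
the loaded graph given by Lemma~\ref{lem:tuning}. Along every exhaustion by
graphs $H_I$, the first missing index $i$ tends to infinity. With
$k=\max I$, there are three possibilities.
\begin{enumerate}
\item If $k=i-1$, then $c(H_I)=1+o(1)$ by \eqref{eq:bulk}.
\item If $k=i+1$, then $I=I_i$ and $c(H_I)=c_i+o(1)$.
\item If $k\ge i+2$, then \eqref{eq:window} and \eqref{eq:three} give
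$t_I=O\bigl(i^24^{-(i+1)^2}\bigr)=o(b_i)$, and hence $c(H_I)=o(1)$.
\end{enumerate}
The third possibility does not occur for principal subgraphs. It follows
that $\cM\subset M\cup\{0\}$ and $\cM^{\mathrm{pr}}\subset M$.

Conversely, the graphs $H_{I_i}$ with odd $i\ge3$ form a principal
exhaustion, and its subsequences realise every point of $M$. The sets
$\{1,\dots,i-1\}\cup\{i+2\}$ with $i=3,6,9,\dots$ give an exhaustion with
limit mass $0$. This finishes the proof.
\end{proof}

\end{document}
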